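\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\fra}{\mathfrak a}
\newcommand{\frb}{\mathfrak b}
\newcommand{\frm}{\mathfrak m}
\newcommand{\frr}{\mathfrak r}
\DeclareMathOperator{\FJ}{FJ}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{question}[lemma]{Question}

\begin{document}
\title{Sets of $F$-jumping exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Over the complex numbers, a log resolution of a hypersurface confines
the jumping exponents of its multiplier ideals to a discrete set of
rational numbers \cite{ELSV}. In characteristic $p>0$ the role of
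multiplier ideals is played by the test ideals $\tau(\fra^t)$ of Hara
and Yoshida \cite{HY}. For a nonzero proper ideal $\fra$ in an
$F$-finite regular domain, we write $\FJ(\fra)$ for its set of
$F$-jumping exponents. It consists of $0$ and of those $\lambda>0$ for
which $\tau(\fra^{\lambda})\ne\tau(\fra^t)$ whenever $t<\lambda$.

Call a set $S\subseteq\RR_{\ge0}$ \emph{admissible} if
\begin{enumerate}
\item[(a)] $S$ is discrete, that is, finite in every bounded interval;
\item[(b)] $0\in S$, and a number $\lambda\ge0$ lies in $S$ if and
only if $\lambda+1$ does;
\item[(c)] $pS\subseteq S$.
\end{enumerate}
These conditions force the elements of $S$ to be rational. The main
theorem of Blickle, Musta\c{t}\u{a} and Smith in \cite{BMS2}, combined
with properties (b) and (c) from \cite{BMS1}, says that $\FJ(f)$ is
admissible for every hypersurface $f$. Our aim is to turn this theorem
into a characterization.

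\begin{theorem}\label{main}
Let $q=p^e$, with $e\ge1$, and let $S\subseteq\RR_{\ge0}$ contain
$\frac1q\NN$ and be disjoint from $(0,\frac1q)$. Then $S=\FJ(f)$ for
some $f$ in an $F$-finite regular domain of characteristic $p$ if and
only if $S$ is admissible. In this case $f$ can be taken to be a
polynomial over $\FF_p$.
\end{theorem}

Thus if $S$ is \emph{any} admissible set, with least positive element
$c$, and if $q\ge1/c$, then $S\cup\frac1q\NN$ is exactly the set of
$F$-jumping exponents of a polynomial. Some enlargement of $S$ is
unavoidable, since a hypersurface with $F$-pure threshold $c$ has at
least $1/c$ exponents in $(0,1]$. In Section~\ref{sec.rem} we prove a
further restriction, which shows that for $q\ge3$ the statement becomes
false if the single class $\frac1q+\NN$ is removed from $\frac1q\NN$.

The theorem of \cite{BMS2} has been extended to excellent regular
local rings in \cite{KLZ}, to normal $\mathbb Q$-Gorenstein rings of
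index prime to $p$ in \cite{BSTZ}, and to all ideals on $F$-finite log
$\mathbb Q$-Gorenstein pairs by Schwede and Tucker
\cite[Theorem~6.3]{ST}. Without a $\mathbb Q$-Gorenstein hypothesis,
rationality can fail \cite{Aj}. If we allow either non-principal
ideals or singular rings, then we obtain converses in which no
fractional exponents have to be added.

\begin{theorem}\label{ideals}
Let $K\ge1$ and $n\ge5K$ be integers. Suppose that
$\NN\subseteq S\subseteq\RR_{\ge0}$, and that a number $\lambda>K-1$
lies in $S$ if and only if $\lambda+1$ does. Then $\{0\}\cup(S+n)$ is
the set of $F$-jumping exponents of an ideal in an $F$-finite regular
domain of characteristic $p$ if and only if it is discrete and stable
under multiplication by $p$. In this case the ideal can be taken in a
polynomial ring over $\FF_p$.
\end{theorem}

In particular, every admissible set occurs after translation by $5$.
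Eventual periodicity is no restriction: it holds for every $\FJ(\fra)$,
by discreteness and Skoda's theorem.

\begin{theorem}\label{normal}
A subset of $\RR_{\ge0}$ is the set of $F$-jumping exponents of a
nonzero non-unit in an $F$-finite normal Gorenstein domain of
characteristic $p$ if and only if it is admissible. The domain can be
taken to be the coordinate ring of a hypersurface over $\FF_p$.
\end{theorem}

In all three theorems, necessity is contained in the papers just
cited, and what we prove is sufficiency. The closest earlier results
known to us concern one ideal or one exponent at a time.
Musta\c{t}\u{a} and Yoshida \cite{MY} showed that every ideal in a
polynomial ring over a perfect field is a test ideal of a
hypersurface. Restrictions on the first exponent appear in
\cite[\S4]{BMS2}, and Smith and Vraciu \cite{SV} computed it for
generic forms.

Our polynomials are linear combinations of monomials with
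indeterminate coefficients. Hern\'andez, Teixeira and Witt \cite{HTW}
showed that the test ideals of such a polynomial are the Frobenius
powers of a monomial ideal; an algorithm for these is given in
\cite{FMMS}. We use this description in the form of a one-player game
on integer vectors, whose optimal scores are the jumping exponents. It
is easy to make the numbers in $S$ appear as scores. The difficulty is
to exclude all other scores, in particular the unwanted numbers
$(k+\lambda)/p^j$ with $\lambda\in S$. For this we add auxiliary
moves, which allow any play that departs from the intended ones to be
continued up to the next multiple of $1/q$.

We prove Theorem~\ref{main} in Section~\ref{sec.hyp}, and
Theorems~\ref{ideals} and~\ref{normal} in Section~\ref{sec.id}. We do
not obtain a description of all sets $\FJ(f)$ in regular rings.
Section~\ref{sec.rem} shows that the natural candidate for such a
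description is false.

\section{Hypersurfaces with prescribed exponents}\label{sec.hyp}

We use the following facts from \cite[\S2]{BMS1}. For an ideal $J$ in
an $F$-finite regular ring, $J^{[1/p^j]}$ is the smallest ideal $I$
with $J\subseteq I^{[p^j]}$. In a polynomial ring over $\FF_p$, write
each generator of $J$ as $\sum_\mu c_\mu^{p^j}\mu$, where $\mu$ runs
over the monomials with all exponents $<p^j$. Then the $c_\mu$
generate $J^{[1/p^j]}$. The test ideal $\tau(\fra^t)$ is the
increasing union of the ideals $(\fra^{\lceil tp^j\rceil})^{[1/p^j]}$.
If $\fra$ has $r$ generators, then
$\tau(\fra^t)=\fra\cdot\tau(\fra^{t-1})$ for $t\ge r$ (Skoda's
theorem).

Let $X$ be a finite set. We view vectors in $\ZZ^X$ as functions on
$X$, compare them pointwise, and write $\mathbf e_y$ for the basis
vectors and $\mathbf 1$ for their sum. Let $A_1,\dots,A_r$ be nonempty
finite indexed families in $\NN^X$. Take a variable $x_y$ for each
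$y\in X$ and a variable $z_v$ for each member of each family, and put
\begin{equation}\label{generic}
f_s=\sum_{v\in A_s}z_vx^v,\qquad
\fra=(f_1,\dots,f_r)\subseteq\FF_p[x,z].
\end{equation}

A \emph{position} is a vector with positive integer entries. A
\emph{move} $m$ consists of at most $p-1$ members of each $A_s$,
repetitions being allowed. Its \emph{size} $|m|$ is the total number
of members, and we also write $m$ for their sum. The move is
\emph{legal} at $w$ if $pw-m$ is a position, and it then leads to that
position. A \emph{play} is an infinite succession $m_1,m_2,\dots$ of
legal moves, and its \emph{score} is $\sum_i|m_i|p^{-i}$.

The \emph{level} $\ell(w)$ is the largest score of a play starting at
$w$; it exists by compactness. We have $0<\ell(w)\le r$, since any
move becomes legal after enough empty moves. Moreover,
\begin{equation}\label{rec}
\ell(w)=\max_{m\text{ legal at }w}\frac{|m|+\ell(pw-m)}{p}.
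\end{equation}
The right-hand side is a contraction for the supremum norm, so $\ell$
is the only bounded function satisfying \eqref{rec}. For $r=1$ the
next lemma is a reformulation of results in \cite{HTW}.

\begin{lemma}\label{game}
For $t\ge0$, let $L_t=(x^{w-\mathbf 1}\mid\ell(w)>t)$. Then
$L_t\subseteq\tau(\fra^t)\subseteq L_t+\fra$.
\end{lemma}

\begin{proof}
The ideal $\fra^{\lceil tp^j\rceil}$ is generated by the products
$F=\prod f_s^{k_s}$ with $\sum k_s\ge tp^j$. If some $k_s\ge p^j$,
then $(F)^{[1/p^j]}\subseteq\fra$. Otherwise, expand $F$ using the
base $p$ digits of the $k_s$. The terms correspond to the sequences of
moves $m_1,\dots,m_j$ in which the number of members of $A_s$ in $m_i$
is the digit of $p^{j-i}$ in $k_s$. Each term is a nonzero multiple of
$z^\alpha x^m$, where $m=\sum p^{j-i}m_i$. The vectors $\alpha$ are
distinct and have entries $<p^j$. Hence $(F)^{[1/p^j]}$ is generated
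by the monomials $x^{\lfloor m/p^j\rfloor}$.

Such a monomial divides $x^{w-\mathbf 1}$ exactly when $p^jw-m$ is a
position, that is, when $m_1,\dots,m_j$ can be played from $w$. Since
all levels are positive, $\ell(w)>t$ holds if and only if some finite
sequence of moves with $\sum|m_i|p^{-i}\ge t$ can be played from $w$.
Taking the union over $j$ gives the assertion.
\end{proof}

Since $\ell$ is nondecreasing, $x^{w-\mathbf 1}$ lies in $L_t$ if and
only if $\ell(w)>t$. For the rest of this section we take $r=1$ and
write $A=A_1$, $f=f_1$. If a position $w$ satisfies $w\ge v$ for some
$v\in A$, then $\ell(w)=1$, because the move $(p-1)v$ can be played
forever. It follows that $f\in L_t$ for $t<1$, hence
\begin{equation}\label{equal}
\tau(f^t)=L_t\qquad(0\le t<1).
\end{equation}

Fix $q=p^e$ and put $H=q/p$. For an integer $b$, let
$\langle b\rangle$ be its residue modulo $q$, taken in
$\{1,\dots,q\}$.

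\begin{lemma}\label{AP}
Let $1\le j\le H$. If $\langle b+id\rangle\le j$ for $i=0,\dots,j$,
then $q$ divides $d$.
\end{lemma}

\begin{proof}
The successive differences of these residues are congruent modulo $q$
and lie in $(-q/2,q/2)$, so they are equal. An arithmetic progression
with $j+1$ terms in $\{1,\dots,j\}$ is constant.
\end{proof}

We now build the functions used in the auxiliary moves. Write
$[k]=\{1,\dots,k\}$, let $B=3q^2$, and put
\[
Y=\prod_{j=1}^{H}\big([B]\times[j]\big)\ \times\ \big([B]\times[p]\big).
\]
A \emph{cell} of depth $j$ is a subset of $Y$ obtained by fixing the
first $j$ of the $H+1$ entries. If $D$ is a cell of depth $j-1\le H$
and $k\in[B]$, then the points of $D$ whose $j$th entry has the form
$(k,i)$ make up a \emph{strip} of depth $j$. For $j\le H$, the
\emph{ramp} on this strip is the function equal to $i$ at these points
and to $0$ off the strip. A \emph{pattern} is a sum of $H$ ramps, of
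depths $1,\dots,H$, on pairwise disjoint strips. Its values lie
between $0$ and $H$.

The next lemma is the key point: subtracting patterns from a constant,
modulo $q$, always leaves room for another pattern.

\begin{lemma}\label{tree}
Let $g_1,\dots,g_N$ be patterns, not necessarily distinct, with
$0\le N<q$, and let $b\in\ZZ$. Suppose that $W\colon Y\to\ZZ_{>0}$ is
congruent to $b-\sum g_i$ modulo $q$ outside a set $E$ of at most $q$
points. If $N\ge1$ or $\langle b\rangle>H$, then there are a pattern
$g\le W$ and $p$ distinct points at which $g=0$ and $W>H$.
\end{lemma}

\begin{proof}
Consider the $NH$ ramps that make up the $g_i$. For a cell $D$ of
depth $j\le H$, those of depth $\le j$ are constant on $D$. Let
$\beta(D)\in[q]$ be the residue of $b$ minus their sum on $D$.

Call a strip of depth $j$ \emph{free} if it meets neither $E$ nor the
support of any of our ramps of depth $\ge j$. A strip of depth $\ge j$
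meets only one strip of depth $j$. So every cell $D$ of depth
$j-1\le H$ contains at least $B-qH-q>H$ free strips of depth $j$. On
such a strip $W\ge\beta(D)$. If $j\le H$, the cells of depth $j$ in
the strip have the same value of $\beta$ as $D$.

We claim that for $0\le j\le H$ there is a cell $D_j$ of depth $j$
with $\beta(D_j)>j$. This is clear if $j=0$ or $N=0$. Otherwise, take
the ramp of depth $j$ in $g_1$. Suppose that it occurs $d$ times among
our ramps, so that $1\le d<q$, and let $D$ be the cell of depth $j-1$
containing its support. Each of the numbers
$\langle\beta(D)-id\rangle$, for $0\le i\le j$, is the value of
$\beta$ on a cell of depth $j$; for $i=0$ we use a free strip.
Lemma~\ref{AP} gives the claim.

For $j=H+1,H,\dots,1$ in turn, choose a free strip of depth $j$ in
$D_{j-1}$ disjoint from those already chosen. Each earlier choice
excludes at most one candidate, so this is possible. On the strip of
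depth $j$ we have $W\ge j$. Let $g$ be the sum of the ramps on the
strips of depth $\le H$. The strip of depth $H+1$ supplies the $p$
points.
\end{proof}

Let $S$ be an admissible set as in Theorem~\ref{main}, and put
$\Lambda=S\cap(0,1)$. For $\lambda\in\Lambda$, let $h_\lambda$ be the
least integer with $p^{h_\lambda}\lambda\ge1$. Then
$1\le h_\lambda\le e$ and
\[
p^{h_\lambda}\lambda=a_\lambda+\lambda',\qquad
a_\lambda\in[p-1],\quad\lambda'\in\Lambda\cup\{0\}.
\]
Let $\Lambda^\circ=\{\lambda\in\Lambda\mid\lambda'\ne0\}$. By a
\emph{solution} we mean a collection of integers $w_\lambda\ge1$
(for $\lambda\in\Lambda$) and $v_{\lambda,s}\ge0$ (for
$\lambda\in\Lambda^\circ$ and $s\in[a_\lambda]$) such that
\begin{equation}\label{sol}
p^{h_\lambda}w_\lambda
=v_{\lambda,1}+\dots+v_{\lambda,a_\lambda}+w_{\lambda'}
\qquad(\lambda\in\Lambda^\circ).
\end{equation}
Let $\Omega$ be the finite set of solutions with
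$p^{h_\lambda}w_\lambda\le q$ for all $\lambda$. It contains the
solution $\omega_0$ with $w_\lambda=q/p^{h_\lambda}$ and
$v_{\lambda,s}=0$ for $s>1$.

A \emph{label} is a pair $(\lambda,s)$, where $s\in[a_\lambda]$ if
$\lambda\in\Lambda^\circ$, and $s\in[a_\lambda-1]$ if
$\lambda\in\Lambda\smallsetminus\Lambda^\circ$. To a label
$(\lambda,s)$ we attach the solution with
\[
w_\lambda=2q/p^{h_\lambda},\qquad
w_\mu=q/p^{h_\mu}\quad(\mu\ne\lambda),
\]
in which only $v_{\lambda,s}$ and the $v_{\mu,1}$ with $\mu\ne\lambda$
may be nonzero among the $v$'s. It exists because all its $w$'s are at
most $2H\le q$.

Let $X$ be the disjoint union of the set of labels and of copies
$Y_\omega$ of $Y$, one for each $\omega\in\Omega$. Attach the solution
$\omega$ to every point of $Y_\omega$. Each point of $X$ now carries a
solution, so $w_\lambda$ and $v_{\lambda,s}$ become vectors in
$\NN^X$. They satisfy \eqref{sol} and are constant on each $Y_\omega$.
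Fix a pattern $g_0$ on $Y_{\omega_0}$; patterns are extended by zero
to $X$. We take $A$ to consist of the following vectors:
\begin{enumerate}
\item[(i)] the $v_{\lambda,s}$;
\item[(ii)] all $g+q\mathbf e_y$, where $g$ is a pattern on some
$Y_\omega$ and $y\in Y_\omega$;
\item[(iii)] $g_0+q\mathbf e_{(\lambda,s)}$, for every label with
$\lambda\notin\Lambda^\circ$;
\item[(iv)] for $\lambda\in\Lambda^\circ$ and $y\in X$, the vector
$u_{\lambda,y}$ obtained from $g_0+q\mathbf e_{(\lambda,1)}$ by
changing its value at $y$ to $v_{\lambda,1}(y)+w_{\lambda'}(y)$.
\end{enumerate}
The vectors in (ii)--(iv) are called \emph{auxiliary}. The move
$v_{\lambda,1},\dots,v_{\lambda,a_\lambda}$ is the \emph{block} of
$\lambda$. Note that $v_{\lambda,s}\ge2q-2H\ge q$ at the point
$(\lambda,s)$, and that $v_{\lambda,1}\ge q-H\ge H$ on $Y_{\omega_0}$.
Therefore
\begin{equation}\label{variant}
u_{\lambda,y}\le v_{\lambda,1}+w_{\lambda'}(y)\,\mathbf e_y.
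\end{equation}

\begin{lemma}\label{win}
Let $W$ be a position. If the restriction of $W$ to some $Y_\omega$
satisfies the hypotheses of Lemma~\ref{tree}, or is everywhere $>H$,
then $\ell(W)=1$.
\end{lemma}

\begin{proof}
In both cases there are a pattern $g\le W$ on $Y_\omega$ and distinct
points $y_1,\dots,y_p\in Y_\omega$ at which $g=0$ and $W>H$. (In the
second case, apply Lemma~\ref{tree} to the constant $H+1$.) The move
consisting of the $g+q\mathbf e_{y_i}$ with $i<p$ is legal. It leads
to a position $\ge g+q\mathbf e_{y_p}$, which has level $1$.
\end{proof}

\begin{lemma}\label{wanted}
For $\lambda\in\Lambda$ and $0\le j<h_\lambda$ we have
$\ell(p^jw_\lambda)=p^j\lambda$.
\end{lemma}

\begin{proof}
Write $h=h_\lambda$ and $a=a_\lambda$. Each member of $A$ is $\ge q$
at a distinguished point. In cases (i)--(iv) this point is
$(\lambda,s)$, $y$, $(\lambda,s)$ and $(\lambda,1)$ respectively, in
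the notation of that list. If $j<h-1$, then
$p^{j+1}w_\lambda\le 2H\le q$ everywhere, so only the empty move is
legal at $p^jw_\lambda$.

The vector $p^hw_\lambda$ equals $2q$ at the labels $(\lambda,s)$ and
is $\le q$ elsewhere. So the members of a legal move at
$p^{h-1}w_\lambda$ have pairwise different distinguished points, all
of the form $(\lambda,s)$.

If $\lambda\notin\Lambda^\circ$, such a move has size at most $a-1$.
The move formed by the $a-1$ vectors in (iii) is legal, and leads to a
position that is $\ge q-(p-2)H>H$ on $Y_{\omega_0}$. By
Lemma~\ref{win} we get $p^h\ell(w_\lambda)=a$, that is,
$\ell(w_\lambda)=\lambda$.

If $\lambda\in\Lambda^\circ$, a legal move has size at most $a$. The
only one of size $a$ is the block of $\lambda$, because replacing
$v_{\lambda,1}$ by $u_{\lambda,y}$ leads to a vector vanishing at $y$.
Levels lie in $(0,1]$, so the maximum in \eqref{rec} is attained by a
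move of largest size. Hence
$p^h\ell(w_\lambda)=a+\ell(w_{\lambda'})$, or
\[
\ell(w_\lambda)-\lambda=p^{-h}\big(\ell(w_{\lambda'})-\lambda'\big).
\]
Thus the maximum of $|\ell(w_\lambda)-\lambda|$ over $\Lambda$ is zero.
The assertion for all $j$ follows, since the first $h-1$ moves from
$w_\lambda$ are empty.
\end{proof}

\begin{lemma}\label{unwanted}
If $\ell(w)\notin\frac1q\NN$, then $w=p^jw_\lambda$ for some
$\lambda\in\Lambda$ and $0\le j<h_\lambda$.
\end{lemma}

\begin{proof}
Let $m_1,\dots,m_e$ be the first moves of an optimal play from $w$,
and let $W_0=w,W_1,\dots,W_e$ be the successive positions. Put
$k=\sum p^{e-i}|m_i|<q$. Then $k/q<\ell(w)<(k+1)/q$.

\emph{Step 1: no auxiliary vector is used.} None of $W_0,\dots,W_e$
has level $1$, since otherwise $\ell(w)\ge(k+1)/q$. Now $W_e$ is $qw$
minus a sum of $k$ members of $A$. On a given $Y_\omega$, the vectors
in (i) are constant, and each auxiliary vector agrees outside at most
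one point with a pattern or with zero. For each auxiliary vector the
first alternative holds on some $Y_\omega$. By Lemma~\ref{win}, no
auxiliary vector occurs in $m_1,\dots,m_e$. The same lemma shows that
the residue $\langle W_e\rangle$, which is constant on each
$Y_\omega$, satisfies
\begin{equation}\label{small}
\langle W_e\rangle\le H\quad\text{on every }Y_\omega.
\end{equation}
This reasoning applies to \emph{every} sequence of $e$ legal moves
from $w$ with sizes $|m_1|,\dots,|m_e|$.

\emph{Step 2: each nonempty $m_i$ is a block.} Let
$n_{\lambda,s}\in[0,q)$ be the integer whose digit of $p^{e-i}$ is the
multiplicity of $v_{\lambda,s}$ in $m_i$. Given $s>1$ and
$0\le j\le H$, modify $\omega_0$ by transferring $j$ units from
$v_{\lambda,1}$ to $v_{\lambda,s}$. This gives $H+1$ elements of
$\Omega$. The corresponding values of $W_e$ modulo $q$ form a
progression with difference $n_{\lambda,1}-n_{\lambda,s}$. By
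\eqref{small} and Lemma~\ref{AP}, we have
$n_{\lambda,s}=n_{\lambda,1}$. Hence every $m_i$ is a sum of blocks.

A block has sum $\ge q-H\ge q/2$ on $Y_{\omega_0}$. If $m_i$ contained
two blocks, equal or not, then $W_{i-1}>H$ on $Y_{\omega_0}$, and
$W_{i-1}$ would have level $1$. This proves Step~2.

By \eqref{small}, not all the $m_i$ are empty. Let the nonempty ones
occur at times $i_1<\dots<i_d$, and let them be the blocks of
$\nu_1,\dots,\nu_d$. Put $i_0=0$, $i=i_d$ and $\mu=\nu_d'$. By
\eqref{sol},
\begin{equation}\label{cong}
W_{i_j}\equiv w_{\nu_j'}\pmod p\qquad(1\le j\le d).
\end{equation}

\emph{Step 3: we have $W_i\le w_\mu$.} Suppose that
$W_i(y)>w_\mu(y)$. By \eqref{variant}, the move $m_i$ remains legal if
we replace $v_{\nu_d,1}$ by $u_{\nu_d,y}$. The later moves are empty,
so they remain legal too. This contradicts Step~1.

\emph{Step 4: the blocks follow an orbit.} Let $X_0$ be the union of
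those $Y_\omega$ on which all $w_\lambda$ lie in $\{1,2\}$. Any choice
of values $w_\lambda\in\{1,2\}$, with $w_\lambda=1$ whenever
$h_\lambda=e$, occurs on $X_0$. We show by descending induction on
$j\ge1$ that $W_{i_j}=w_{\nu_j'}$ on $X_0$. For $j=d$ this follows
from Step~3 and \eqref{cong}.

Assume it for $j$, and put $b=i_j-i_{j-1}$. By \eqref{sol},
\begin{equation}\label{back}
p^bW_{i_{j-1}}=p^{h_{\nu_j}}w_{\nu_j}\quad\text{on }X_0.
\end{equation}
At a point where all $w_\lambda$ equal $1$, this gives
$b\le h_{\nu_j}$. Suppose that $j>1$. At the same point $W_{i_{j-1}}$
is prime to $p$ by \eqref{cong}, so $h_{\nu_j}=b<e$. There is
therefore a point of $X_0$ where $w_{\nu_j}=2$ and all other
$w_\lambda$ equal $1$. At that point \eqref{cong} and \eqref{back}
force $\nu_{j-1}'=\nu_j$. Now \eqref{back} completes the induction
step.

We have shown that $i_1\le h_{\nu_1}$, and that
$i_j-i_{j-1}=h_{\nu_j}$ and $\nu_j=\nu_{j-1}'$ for $j>1$. So the moves
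$m_1,\dots,m_i$ lead from $w^*=p^{h_{\nu_1}-i_1}w_{\nu_1}$ to $w_\mu$.
It follows that $W_i-w_\mu=p^i(w-w^*)$ on all of $X$.

\emph{Step 5: we have $w=w^*$.} On $Y_{\omega_0}$ we have
$w_\mu=p^{e-h_\mu}$. If $e-h_\mu\ge i$, then $W_e=p^{e-i}W_i$ is
divisible by $q$ there, contrary to \eqref{small}. Hence
$w_\mu\le2p^{e-h_\mu}\le p^i$ on $X$. By Step~3, the entries of $W_i$
and $w_\mu$ all lie in $[p^i]$. The two vectors are congruent modulo
$p^i$, so they are equal, and $w=w^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Necessity is \cite[Theorem~1.1]{BMS2}, together with (b) and (c).
Conversely, let $S$ be admissible, and let $f$ be the polynomial
attached to the family $A$ above. By Lemmas~\ref{wanted}
and~\ref{unwanted}, the levels smaller than $1$ are exactly the
elements of $\Lambda$. By \eqref{equal}, $\FJ(f)\cap(0,1)=\Lambda$.
Both $S$ and $\FJ(f)$ satisfy (b), so they are equal.
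\end{proof}

\section{Arbitrary ideals and singular rings}\label{sec.id}

Theorems~\ref{ideals} and~\ref{normal} rest on a common construction.
Let $S$, $K$ and $n$ be as in Theorem~\ref{ideals}, with
$\{0\}\cup(S+n)$ discrete and stable under multiplication by $p$. For
$\lambda\in S$, the number $p(n+\lambda)-n$ lies in $S$ and exceeds
$K-1$. So $p\lambda$ is congruent modulo $\ZZ$ to an element of
$S\cap(K-1,K]$.

Take variables $x_1,\dots,x_N$, with $N\gg0$. For each non-integer
$\mu\in S\cap(0,K)$, choose two squarefree monomials of degree
$2\lceil\mu\rceil-1$, and call them \emph{special}, of weight $\mu$.
We take all special monomials prime to each other and to $x_1$. Every
other monomial $v$ gets the weight $\min\{\lceil(\deg v)/2\rceil,K\}$.
Write $\rho(v)$ for the weight of $v$. The image of $\rho$ is
$S\cap[0,K]$, and $\rho(u)\le\rho(v)$ if $u$ divides $v$. Let $U$ be
the set of monomials of degree $\le2K$. Then
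\begin{equation}\label{weight}
\lfloor(\deg u)/2\rfloor\le\rho(u)\le\lceil(\deg u)/2\rceil
\qquad(u\in U).
\end{equation}

For $u\in U$, choose a squarefree monomial $u^+$ of degree $2K-1$,
prime to $x_1u$, with $\rho(u^+)\equiv p\rho(u)$ modulo $\ZZ$. If
$p\rho(u)\in\ZZ$, a non-special monomial will do. Otherwise $u$ is
special, and one of the two special monomials of the required weight
is prime to $u$. Note that $K-1<\rho(u^+)\le K$. We put
\[
\delta=(x_1\cdots x_N)^{p-1},\qquad M_u=u^p\delta/u^+,\qquad
a_u=p\rho(u)-\rho(u^+).
\]
Thus $a_u=\lceil p\rho(u)\rceil-K$.

\begin{lemma}\label{tags}
Fix $d$, and let $N$ be large in terms of $d$ and $K$. Given integers
$1\le d_u\le d$ for $u\in U$, one can partition, for each $u$, the
variables not dividing $x_1uu^+$ into $d_u$ parts, so that any two
parts attached to different elements of $U$ share at least $2K$
variables.
\end{lemma}

\begin{proof}
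Assign the variables to parts uniformly and independently at random.
For two given parts attached to different elements of $U$, each of at
least $N-8K$ variables lies in both with probability at least
$d^{-2}$. The probability that fewer than $2K$ do so decreases
exponentially with $N$. The number of pairs of parts grows
polynomially.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ideals}]
Necessity follows from \cite[Theorem~6.3]{ST} and \cite{BMS1}. For the
converse, put $r=n+K$ and $d_u=(p-1)n+a_u$. Then
$1\le d_u\le(p-1)r$. If $D=\deg u\le 2K$, we also have
$d_u\ge(2p-1)D$, because
\[
(2p-1)D-p\lfloor D/2\rfloor\le(3p-2)K\le(5p-6)K\le(p-1)n-K.
\]

Write $M_u$ as a product of $d_u$ monomials, as follows. For each part
given by Lemma~\ref{tags}, one factor receives the $(p-1)$st powers of
the variables in that part. The variables dividing $u$ have total
degree at most $(2p-1)D\le d_u$ in $M_u$. We distribute them so that
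each factor has total degree at most $1$ in these variables. What
remains is distributed arbitrarily.

Place the factors of each $M_u$ in families $A_1,\dots,A_r$, at most
$p-1$ in each, and add $x_s^{2Kp}$ to $A_s$. Here we identify members
of $A_s$ with monomials. Define $\fra$ by \eqref{generic}. We
represent a position $w$ by the monomial $x^{w-\mathbf 1}$. A move
with product $M$ then leads from $v$ to $v'$ exactly when
$Mv'=v^p\delta$.

We claim that $\ell=n+\rho$. It suffices to check that $n+\rho$
satisfies \eqref{rec}, that is, that $\rho(v)$ is the maximum of
\[
\theta=\frac{|m|+n+\rho(v')}{p}-n
\]
over the legal moves $m$ at $v$. Given $v$, choose $u\in U$ dividing
$v$ with $\rho(u)=\rho(v)$. The move formed by all factors of $M_u$
leads to a multiple of $u^+$, so it has $\theta\ge\rho(v)$.

Now let $m$ be any legal move at $v$. Always $\theta\le K$, so we may
assume that $\deg v<2K$. Then $m$ contains no $x_s^{2Kp}$. By
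Lemma~\ref{tags}, it contains neither factors of two different $M_u$
nor a repeated factor. So $m$ consists of all but $k$ of the factors
of a single $M_u$, for some $k\ge0$, and
\[
\theta=\frac{a_u-k+\rho(v')}{p}\le\frac{\lceil p\rho(u)\rceil-k}{p}.
\]
If $v=u$ and $k=0$, then $v'=u^+$ and $\theta=\rho(v)$. If $v=u$ and
$k\ge1$, the inequality gives $\theta\le\rho(v)$.

Suppose that $v\ne u$, and put $j=\deg u-\deg\gcd(u,v)$. Considering
$j=0$ and $j\ge1$ separately, we see that $\deg v\ge\deg u+1-2j$.
Since $u^+$ is prime to $u$ and $M$ divides $v^p\delta$, the omitted
factors have total degree at least $pj$ in the variables dividing $u$.
Hence $k\ge pj$, and \eqref{weight} gives
\[
\theta\le\lceil(\deg u)/2\rceil-j\le\lfloor(\deg v)/2\rfloor\le\rho(v).
\]
This proves the claim.

Every member of every $A_s$ has degree at least $2K$, so
$\fra\subseteq L_t$ for $t<r$. By Lemma~\ref{game},
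$\tau(\fra^t)=L_t$ in this range. The positive jumping exponents
smaller than $r$ therefore form the set $n+(S\cap[0,K))$.

For $r-1\le t<r$ and $k\ge0$, Skoda's theorem gives
$\tau(\fra^{t+k})=\fra^kL_t$. Let $\mathcal O$ be the local ring of
$\FF_p[x,z]$ at the origin. Modulo all the $z$'s other than the
coefficients of the $x_s^{2Kp}$, the $f_s$ become monomials in
disjoint sets of variables. Hence they form a regular sequence in
$\mathcal O$, and $\fra^k\mathcal O/\fra^kL_t\mathcal O$ is free of
positive rank over $\mathcal O/L_t\mathcal O$. So $\fra^kL_t$
determines the monomial ideal $L_t$, and the exponents in
$(r-1+k,r+k)$ are the translates of those in $(r-1,r)$. Finally, $r+k$
is a jumping exponent, because
$\fra^kL_t\supseteq\fra^{k+1}\supsetneq\fra^{k+1}L_{r-1}$ by
Nakayama's lemma. Thus $\FJ(\fra)=\{0\}\cup(S+n)$.
\end{proof}

For Theorem~\ref{normal} we need a formula for test ideals on a
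hypersurface. Let $P$ be a polynomial ring over $\FF_p$, let $R=P/(g)$
be a normal domain, and put $T(J)=(g^{p-1}J)^{[1/p]}$ for ideals $J$
of $P$. If $f\in P\smallsetminus(g)$ and $R_f$ is regular, then for
each $t\ge0$ and all $k\gg0$ we have
\begin{equation}\label{HT}
\tau(R,f^t)=\sum_{j\ge0}T^j\big(f^{k+\lceil tp^j\rceil}P\big)\cdot R.
\end{equation}
This is the expression of the test ideal in terms of a test element
(see \cite[Lemma~2.1]{HT} and \cite[\S3.1]{BSTZ}), combined with
Fedder's description \cite{Fe} of the $p^{-j}$-linear maps on $R$.

\begin{proof}[Proof of Theorem~\ref{normal}]
Necessity is proved in \cite{BSTZ}. Let $S$ be admissible, and use the
construction at the start of this section with $K=1$. Each $u^+$ is
now a variable other than $x_1$, and $0\le a_u\le p-1$ for $u\ne1$.

For $u\in U\smallsetminus\{1\}$, write $N_u=M_u/x_1^{a_u}$ as a
product of $p-1$ monomials. Each factor receives the $(p-1)$st powers
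of the variables in one part given by Lemma~\ref{tags}, with
$d_u=p-1$. Let $\mathcal B$ be the family consisting of all these
factors and of $x_1^{2p},\dots,x_N^{2p}$, and let $\frb$ be the ideal
it generates. With $\frm=(x_1,\dots,x_N)$ we have
$\frb\subseteq\frm^2$ and
\begin{equation}\label{power}
(N_u\mid u\ne1)\subseteq\frb^{p-1}
\subseteq(N_u\mid u\ne1)+(\frm^2)^{[p]}.
\end{equation}

Put $g=\sum_{v\in\mathcal B}z_vv$ and $R=\FF_p[x,z]/(g)$. The
polynomial $g$ is irreducible, being linear in $z$ with coprime
coefficients. Its $z$-derivatives show that $R$ is regular outside
$V(\frm)$. Hence $R$ is normal, and \eqref{HT} applies to $f=x_1$. As
in Lemma~\ref{game}, $T(J)=(\frb^{p-1}J)^{[1/p]}$ whenever $J$ is
generated by monomials in $x$.

For $0\le t<1$, let $I_t$ be generated by the monomials of weight
$>t$; it contains $\frm^2$. Put $I_{t+k}=x_1^kI_t$ for $k\in\NN$. This
is a decreasing family, with $I_0=\frm$. We claim that
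$T(I_s)\subseteq I_{s/p}$ for all $s\ge0$. Since
$T(x_1^pJ)=x_1T(J)$, we may assume that $s=a+t$, with
$a\in\{0,\dots,p-1\}$ and $0\le t<1$. By \eqref{power}, we need only
consider the monomials
\[
x_1^avN_u=u^p\cdot\frac{\delta\,x_1^av}{x_1^{a_u}u^+},
\qquad u\ne1,\quad\rho(v)>t.
\]
The fraction is a monomial. If $x_1^av$ does not divide
$x_1^{a_u}u^+$, the product lies in $(\frm^2)^{[p]}$. If it does, then
either $a<a_u$, or $a=a_u$ and $v=u^+$. In both cases
$a+t<a_u+\rho(u^+)=p\rho(u)$, so $u\in I_{s/p}$. This proves the
claim. Since $x_1^{k+\lceil tp^j\rceil}\in I_{tp^j}$ for $k\ge1$,
formula \eqref{HT} gives $\tau(R,f^t)\subseteq I_tR$.

Conversely, let $0\le t<1$ and let $u\in U$ have weight $>t$. Such
monomials generate $I_t$. For all $b\ge0$ we have
$x_1^{pb+a_u}u^+N_u=(x_1^bu)^p\delta$, so
$x_1^bu\in T(x_1^{pb+a_u}u^+P)$. Put $u_0=u$ and $u_{j+1}=u_j^+$.
Iterating, we obtain $u\in T^j(x_1^{b_j}P)$, where
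$b_j=p^j\rho(u)-\rho(u_j)$. For large $j$ we have
$b_j\ge k+\lceil tp^j\rceil$, so $u\in\tau(R,f^t)$.

Thus $\tau(R,f^t)=I_t/(g)$ for $0\le t<1$. The jumping exponents in
$(0,1)$ are the elements of $S\cap(0,1)$, and (b) completes the proof.
\end{proof}

\section{Remarks and open problems}\label{sec.rem}

Let $f$ be a nonzero non-unit in an $F$-finite regular domain, with
$F$-pure threshold $c$. Subadditivity \cite{HY} gives
$\tau(f^{t+c})\subseteq\tau(f^t)\tau(f^c)\subsetneq\tau(f^t)$. So, as
in characteristic zero \cite{ELSV}, consecutive jumping exponents
differ by at most $c$. One might expect that admissibility and this
gap condition characterize the sets $\FJ(f)$. The following
restriction shows that they do not. We write $\{\lambda\}$ for the
fractional part of $\lambda$.

\begin{proposition}\label{obstruction}
Let $c<\mu<1$, and let $Q$ be a power of $p$ with $(Q-1)c\in\ZZ$.
Suppose that $f$ has at most $Q$ jumping exponents in $(0,\mu]$, and
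that each of them, say $\lambda$, satisfies $\{p^j\lambda\}=c$ for
some $j\ge0$. Then $f$ has no jumping exponent in
$\big(c,\,c+\frac{\mu-c}{Q}\big]$.
\end{proposition}

\begin{proof}
By \cite[Proposition~4.1]{BMS2} and Skoda's theorem,
\[
\tau(f^{(k+t)/p^j})=\big(f^k\tau(f^t)\big)^{[1/p^j]}
\qquad(k,j\in\NN).
\]
We also use the identity
$(I^{[p^j]}J)^{[1/p^j]}=I\cdot J^{[1/p^j]}$ from \cite[\S3]{HTW}. Put
$\frr=\tau(f^c)$. If $\lambda=(k+c)/p^j$ and $\varepsilon>0$ is small,
then $\tau(f^{\lambda-\varepsilon})=(f^k)^{[1/p^j]}$. Therefore
\[
\frr\cdot\tau(f^{\lambda-\varepsilon})
=(f^k\frr^{[p^j]})^{[1/p^j]}\subseteq(f^k\frr)^{[1/p^j]}
=\tau(f^\lambda).
\]
Applying this at each jump in $(0,\mu]$, we get
$\frr^{[Q]}\subseteq\frr^Q\subseteq\tau(f^\mu)$. Now take $k=(Q-1)c$.
Since $k/Q<c$, we have
\[
\tau(f^{(k+\mu)/Q})\supseteq(f^k\frr^{[Q]})^{[1/Q]}
=\frr\cdot\tau(f^{k/Q})=\tau(f^c).\qedhere
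\]
\end{proof}

For example, if $p$ is odd, the set
$\big\{0,\frac12,\frac12+\frac1{p^2},\frac12+\frac1p\big\}+\NN$ is
admissible and satisfies the gap condition. By Theorem~\ref{normal} it
occurs for a function on a normal hypersurface. It occurs for no
element of a regular ring, as we see by taking $\mu=\frac12+\frac1p$
and $Q=p$. In fact, no density hypothesis can suffice when the
denominator of $c$ is prime to $p$.

\begin{corollary}\label{dense}
Let $S$ be an admissible set whose least positive element $c<1$ has
denominator prime to $p$. Then $S$ is contained in an admissible set,
with the same least positive element, that is not of the form $\FJ(f)$
for any $f$ in an $F$-finite regular domain.
\end{corollary}

\begin{proof}
Choose $q=p^e>1$ with $(q-1)c\in\ZZ$. Let $\mu_0=\{pc\}$ if this
differs from $c$. Otherwise $c=a/(p-1)$ with $a\le p-2$, and we let
$\mu_0=c+1/p$. In both cases $c<\mu_0<1$, all $\{p^j\mu_0\}$ are
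$\ge c$, and one of them equals $c$.

Put $\mu_i=c+(\mu_0-c)/q^i$. Its base $p$ expansion consists of the
first $ie$ digits of $c$, followed by the digits of $\mu_0$. Hence
$\mu_i$ has the same three properties. Let $S_i$ be the smallest
admissible set containing $S$ and $\mu_i$. Its least positive element
is $c$, and it has $O(i)$ elements in $(0,1)$. Fix $m$ with
$S\cap(c,\mu_m]=\emptyset$. For $n\gg0$, Proposition~\ref{obstruction},
with $\mu=\mu_m$ and $Q=q^n$, shows that $S_{m+n}$ is not of the form
$\FJ(f)$, since it contains $\mu_{m+n}=c+(\mu_m-c)/Q$.
\end{proof}

\begin{remark}
For $q=p^e\ge3$, apply the corollary to the admissible set generated
by $\frac1{q-1}$ and $\frac2q,\dots,\frac{q-1}q$. The resulting set
satisfies the gap condition, and contains all of $\frac1q\NN$ except
$\frac1q+\NN$. It is not of the form $\FJ(f)$ in a regular ring. By
Theorem~\ref{main}, it becomes so once $\frac1q+\NN$ is added.
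\end{remark}

We end with two questions that these results leave open.

\begin{question}
For which $c$ is there an admissible set with least positive element
$c$, all of whose admissible enlargements with the same least positive
element come from polynomials? Theorem~\ref{main} gives such a set for
$c=1/p^e$. By Corollary~\ref{dense}, there is none when $c<1$ has
denominator prime to $p$.
\end{question}

\begin{question}
If $S$ is admissible, is $\{0\}\cup(S+1)$ the set of $F$-jumping
exponents of an ideal in a polynomial ring? By Theorem~\ref{ideals},
this holds with $1$ replaced by any integer $n\ge5$.
\end{question}

\end{document}
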